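\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{On Chudnovsky's theorem for quotients and the integrality of mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Chudnovsky's theorem on $G$-operators from solutions of linear differential systems to ratios of solutions. It follows that holonomic series and series satisfying Siegel's growth conditions are linearly disjoint over the field generated by the $G$-functions. In particular, a convergent series with integer coefficients which is a quotient of holonomic series is a quotient of $G$-functions. As an application, an irreducible operator with maximal unipotent monodromy and an integral mirror map is a $G$-operator, once its Wronskian is normalized. No hypergeometric form, geometric origin or Frobenius structure is assumed.
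\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal L\in\mathbb Q(z)[d/dz]$ be an operator of order $n\geq2$ with \emph{maximal unipotent monodromy} at $0$. This means that $0$ is a regular singular point at which all exponents vanish. Then $\mathcal L$ has unique solutions $F$ and $G+\log(z)F$ with $F\in1+z\mathbb Q[[z]]$ and $G\in z\mathbb Q[[z]]$. Its canonical coordinate is
$$
q(z)=z\exp\big(G(z)/F(z)\big),
$$
and its mirror map is the compositional inverse of $q$. A series $f$ is called $N$-integral if $f(cz)\in\mathbb Z[[z]]$ for some integer $c\geq1$. The operators of mirror symmetry have two arithmetic properties:
\begin{itemize}
\item[$(P_1)$] $F$ is $N$-integral;
\item[$(P_2)$] $q$ is $N$-integral.
\end{itemize}
For the quintic, $(P_2)$ is a theorem of Lian and Yau \cite{LY}. Both properties are among the axioms for Calabi--Yau operators \cite{AESZ}. Delaygue, Rivoal and Roques \cite{DRR} found a criterion for $(P_2)$ among the hypergeometric operators satisfying $(P_1)$, and asked whether the assumption $(P_1)$ can be dropped.

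We consider the corresponding question for arbitrary operators: what does the integrality of the mirror map, taken alone, say about $\mathcal L$? For $(P_1)$ the answer is given by Chudnovsky's theorem, which we now recall.

Let $K$ be a number field. We normalize its absolute values $|\cdot|_v$ to extend the usual ones of $\mathbb Q$, and we set $\lambda_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Vectors and matrices carry the supremum norm. The \emph{size} of a vector of series $\eta=\sum_l\eta^{[l]}z^l\in K[[z]]^r$ is
$$
\sigma(\eta)=\limsup_{L\to\infty}\frac1L\sum_v\lambda_vh_v(L),\qquad h_v(L)=\log^+\max_{l<L}|\eta^{[l]}|_v.
$$
It is finite if and only if the conjugates and the common denominator of the first $L$ coefficients grow at most exponentially with $L$. These are Siegel's growth conditions. A $G$-function is a holonomic series of finite size.

Set $k=\Qb(z)$. To $A\in M_r(K(z))$ we attach the differential module $M=(k^r,d/dz-A)$ and the matrices $A_l$ such that $Y'=AY$ implies $Y^{(l)}=A_lY$. For a finite place $v$, we use the Gauss norm to define
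$$
\rho_v(M)=\limsup_{l\to\infty}\frac1l\log^+\left|\frac{A_l}{l!}\right|_v<\infty .
$$
Thus $e^{-\rho_v(M)}$ is the generic radius of convergence. We say that $M$ is a \emph{$G$-module} if $\sum_v\lambda_v\rho_v(M)<\infty$. By a theorem of Bombieri and Andr\'e, this is equivalent to Galochkin's condition \cite[Chapter VII]{DGS}. A $G$-operator is an operator whose companion system defines a $G$-module.

\begin{theoA}[D. and G. Chudnovsky \cite{CC}]
If $Y'=AY$ has a solution of finite size whose entries are linearly independent over $k$, then $M$ is a $G$-module.
\end{theoA}

\begin{theoB}[Andr\'e, Bombieri, Katz; see \cite{An89,An00,DGS}]
A $G$-module is regular singular with rational exponents at every point of $\mathbb P^1$. It has a fundamental matrix $U(z)z^C$, where $C$ is constant with rational eigenvalues and the entries of $U$ are $G$-functions divided by a power of $z$.
\end{theoB}

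Hence an irreducible operator satisfying $(P_1)$ is a $G$-operator, and the Bombieri--Dwork conjecture predicts that it comes from geometry. Theorem A does not apply to $(P_2)$, which concerns only a \emph{ratio} of solutions. Our main result removes this obstacle.

\subsection{Additional notations}

$\bullet$ We write $\End(M)$ for $M_r(k)$ with the connection $\nabla B=B'-AB+BA$.

$\bullet$ A nonzero vector $\eta\in\Qb((z))^r$ \emph{spans a horizontal line} if $\eta\wedge(\eta'-A\eta)=0$. In other words, the ratios of its entries are those of a solution of $Y'=AY$.

$\bullet$ If moreover the entries of $\eta$ are linearly independent over $k$, we set
$$
T_\eta=\{U\in M_r(k):\eta\wedge U\eta=0\},
$$
and we let $N_\eta$ be the centralizer of $T_\eta$ in $M_r(k)$. We check in Section \ref{sec:T} that $T_\eta$ is a finite field extension of $k$ and that $N_\eta$ is a differential submodule of $\End(M)$. If the entries of $\eta$ are linearly independent over the algebraic Laurent series, then $T_\eta=k$ and $N_\eta=\End(M)$.

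$\bullet$ We fix a finite set $Z\subset\mathbb P^1(\Qb)$ containing $0$, $\infty$ and the poles of $A\,dz$. We set $\nu=\#Z$, and we let $\kappa\geq1$ bound the orders of these poles. We enlarge $K$ so that $\eta$, $T_\eta$ and the points of $Z$ are defined over $K$. A finite place is \emph{good} if the points of $Z$ have distinct reductions. Almost all places are good.

$\bullet$ We write $\mathcal S$, $\mathcal D$ and $\mathcal G$ for the fraction fields, in $\Qb((z))$, of the rings of series of finite size, of holonomic series and of $G$-functions respectively. They are differential fields containing $k$.

\subsection{Statements of the main results}

\begin{theo}\label{th:line}
Let $\eta\in K[[z]]^r$ be a vector of finite size which spans a horizontal line of $M$ and whose entries are linearly independent over $k$. Then $N_\eta$ is a $G$-module. More precisely,
$$
\sum_{v\textup{ good}}\lambda_v\,\rho_v(N_\eta)\leq10^5\,\nu^3\kappa^2r^{10}\,\sigma(\eta).
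$$
\end{theo}

The vector $\eta$ is not assumed to be holonomic.

\begin{cor}\label{cor:trace}
If in addition $T_\eta=k$ and $\tr A=0$, then $M$ is a $G$-module. In particular, if $Q\in k$ and the Riccati equation $y'+y^2=Q$ has a transcendental solution in $\mathcal S$, then $(d/dz)^2-Q$ is a $G$-operator.
\end{cor}

The field $\mathcal S$ is very large: it contains every convergent series with integer coefficients. Nevertheless, all its algebraic relations with holonomic series come from $G$-functions.

\begin{theo}\label{th:disjoint}
The fields $\mathcal S$ and $\mathcal D$ are linearly disjoint over $\mathcal G$. In particular:
\begin{enumerate}
\item a series of finite size which is a quotient of holonomic series is a quotient of $G$-functions;
\item holonomic series which are algebraically independent over $\mathcal G$ remain so over $\mathcal S$.
\end{enumerate}
\end{theo}

We return to mirror maps. Multiplying all solutions by $\exp\int_0^za$, with $a\in\mathbb Q(z)$ regular at $0$, does not change $q$. By such a twist one can always make the Wronskian of $\mathcal L$ a power of $z$. So the hypothesis on the Wronskian below is only a normalization.

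\begin{theo}\label{th:mirror}
Let $\mathcal L\in\mathbb Q(z)[d/dz]$ be irreducible over $k$, with maximal unipotent monodromy at $0$ and algebraic Wronskian. Write $F=\sum_la_lz^l$.
\begin{enumerate}
\item $\mathcal L$ is a $G$-operator if and only if $q'/q\in\mathcal S$. In particular, if the common denominators of the coefficients of $q$ grow at most exponentially, then $\mathcal L$ is Fuchsian with rational exponents and $F$ is a $G$-function.
\item Assume that $q$ is $N$-integral. Then $\sum_p\rho_p(\mathcal L)<\infty$ and, for almost all primes $p$,
$$
|a_l|_p\leq e^{l\rho_p(\mathcal L)}\qquad(l\geq0).
$$
Hence, for every $\varepsilon>0$, there is an integer $c\geq1$ such that, for all $l$, the numbers $a_0,ca_1,\dots,c^la_l$ have a common denominator at most $e^{\varepsilon l}$.
\end{enumerate}
\end{theo}

Operators of geometric origin satisfy $\rho_p=0$ for almost all $p$ (see \cite[Chapter V]{An89} and \cite{FR}). We therefore obtain the following consequence.

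\begin{cor}\label{cor:BD}
The Bombieri--Dwork conjecture implies that $(P_2)\Rightarrow(P_1)$ for all operators as in Theorem \ref{th:mirror}.
\end{cor}

Without this conjecture, we prove $(P_1)$ only up to the factor $e^{\varepsilon l}$. Theorems \ref{th:line}--\ref{th:mirror} are unconditional.

\subsection{Structure of the paper}

Section \ref{sec:comments} discusses the hypotheses and earlier work. Section \ref{sec:padic} contains the $p$-adic analysis. If $\rho_v(N_\eta)>0$, then $\End(M)$ has a nontrivial $v$-adic projector, and we show that it overconverges by an amount proportional to $\rho_v(N_\eta)$. In Section \ref{sec:line}, this projector gives a quadratic relation between the entries of $\eta$ which does not hold over $k$. The relation makes a nonzero determinant $v$-adically small, and the product formula gives Theorem \ref{th:line}. Theorems \ref{th:disjoint} and \ref{th:mirror} are proved in Sections \ref{sec:disjoint} and \ref{sec:mirror}.

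\section{Comments on the main results and comparison with previous ones}\label{sec:comments}

\subsection{Comments on the main results}

$\bullet$ In Theorem \ref{th:line}, $N_\eta$ cannot always be replaced by $\End(M)$. Let $a=\sqrt{1+z}$. The vector $(1,a)\exp\int a$ solves a system over $k$, and $\eta=(1,a)$ has finite size. But $\End(M)$ is irregular at $\infty$. Here $N_\eta=T_\eta\simeq k(a)$.

$\bullet$ Convergence is needed. The series $f=\sum_ll!\,z^l$ has integer coefficients and satisfies $z^2f'+(z-1)f=-1$. For $\eta=(1,f)$, the module $N_\eta=\End(M)$ is irregular at $0$.

$\bullet$ Irreducibility alone does not suffice in Theorem \ref{th:mirror}. The tensor product of the Legendre and Airy equations is irreducible and irregular. It has solutions $Fh$ and $(G+\log(z)F)h$, where $h$ solves the Airy equation, and their ratio gives the integral canonical coordinate of the Legendre family.

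$\bullet$ In order two, $F^2q'/q$ is the Wronskian, so Theorem \ref{th:mirror} reduces to classical results. Such a reduction is not available in order four with Galois group $\mathrm{Sp}_4$. This group contains elements which multiply $F$ and $G+\log(z)F$ by the same arbitrary nonzero constant. Thus $F$ is transcendental over the differential field generated by $q'/q$.

\subsection{Comparison with previous results}

Most results on mirror maps deduce integrality from a known structure of $\mathcal L$. This structure is hypergeometric in \cite{Dw,LY,KR,DRR}, geometric in \cite{Vo}, and a Frobenius structure in \cite{BV,VM}. The necessary conditions of \cite{DRR} concern hypergeometric operators with rational parameters, and they assume $(P_1)$. Theorem \ref{th:mirror} starts from $q$ and assumes none of these structures.

Theorem A was made quantitative in \cite{An89,DGS} and extended to solutions with logarithms in \cite{An00}. These statements require an actual solution, which is differentiated many times in the proof. We know of no earlier version for ratios. Assertion (1) of Theorem \ref{th:disjoint} is an analogue for holonomic series of Fatou's lemma on rational series with integer coefficients \cite{Fa}.

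The idea closest to ours is due to B\'ezivin and Robba \cite{BR}. For solutions of linear equations, they observed that a small generic radius forces $p$-adic analytic continuation, and they combined this over all primes with a rationality criterion. We apply this idea to the spectral projectors of $\End(M)$. The local theory we use is that of Dwork and Robba \cite{DR}, Kedlaya \cite{Ke}, Pulita \cite{Pu}, and Poineau and Pulita \cite{PP}. The global step is an interpolation determinant argument with Shidlovskii's zero estimate.

\subsection{Open questions}

$\bullet$ Can one take $\varepsilon=0$ in Theorem \ref{th:mirror} unconditionally?

$\bullet$ Is there an analogue of Theorem \ref{th:line} for nonlinear equations which do not come from linear systems, such as the Painlev\'e equations?

\section{The $p$-adic spectral projectors}\label{sec:padic}

We fix a good place $v$ above $p$ and set $\omega=p^{-1/(p-1)}$. Let $\Omega$ be an algebraically closed and spherically complete extension of $K_v$ with $|\Omega^\times|=\mathbb R_{>0}$. In this section, $V$ is a differential module of rank $n$ over $\Omega(z)$ whose connection form has poles only in $Z$, of order at most $\kappa$. We set
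$$
C_1=2\nu n\kappa,\qquad C_2=4\nu C_1 .
$$
These constants do not depend on $v$.

\subsection{Subsidiary radii}

For $a\in\mathbb P^1(\Omega)$, set $w_a=z-a$ if $|a|\leq1$, and $w_a=1/z-1/a$ otherwise. For $t\geq0$, let $x_{a,t}$ be the point of the Berkovich line given by the Gauss norm with $|w_a|=e^{-t}$. We call $t$ its \emph{level}, and we call $t\mapsto x_{a,t}$ the \emph{ray} towards $a$. All rays start at the Gauss point $x_0$. The \emph{star} is the union of the rays towards the points of $Z$.

Let $x=x_{a,t}$. A \emph{direction} at $x$ is a connected component of the complement of $x$. It is an open disc, and we call it \emph{regular} if it does not meet $Z$. Let $E_x$ be the completion of $\Omega(z)$ at $x$. If $W$ is a nonzero differential module over $(E_x,d/dw_a)$, the spectral radius of its connection is $\omega e^{t+\rho(W)}$ for some $\rho(W)\geq0$. Listing these numbers for the Jordan--H\"older factors of $V\otimes E_x$, each repeated according to its dimension, we obtain
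$$
\rho_1(x)\geq\cdots\geq\rho_n(x)\geq0 .
$$
The numbers $e^{-\rho_j(x)}$ are the intrinsic subsidiary radii, and $\rho_1(x_0)=\rho_v(V)$. We set $S_j=\rho_1+\cdots+\rho_j$. For a direction $D$ at $x$, we set
$$
\mu_j(x,D)=j+(\text{slope of $S_j$ from $x$ into $D$}).
$$

We use the following known results.

\begin{propo}\label{prop:known}
\begin{itemize}
\item[$(i)$] Every differential module over $E_x$ is uniquely a direct sum of submodules $W_\rho$, where all Jordan--H\"older factors of $W_\rho$ have the value $\rho$. If $\rho_i(x)>\rho_{i+1}(x)$, we write $\pi_x$ for the resulting projector of $V\otimes E_x$ onto the part with values at most $\rho_{i+1}(x)$.
\item[$(ii)$] Along each ray, $S_j$ is continuous and piecewise affine. It is convex on any interval corresponding to an annulus which does not meet $Z$. Its slopes at $x$ are integers if $\rho_j(x)>\rho_{j+1}(x)$.
\item[$(iii)$] Suppose $\rho_j(x)>0$. Then $\mu_j(x,D)\leq0$ for regular $D$, with equality for almost all $D$. Moreover $\sum_D\mu_j(x,D)\geq2j$, with equality if $\rho_j(x)>\rho_{j+1}(x)$.
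\item[$(iv)$] If $\rho_i(x)>\rho_{i+1}(x)$, then $\pi_x$ extends to a horizontal projector on a neighbourhood of $x$.
\item[$(v)$] If moreover $D$ is regular and $\mu_i(x,D)=0$, then there is a horizontal projector on $D$ which induces $\pi_y$ for all $y$ close to $x$ on a ray into $D$.
\end{itemize}
\end{propo}

Assertion $(i)$ is \cite[Theorem 10.6.2]{Ke}. Assertions $(ii)$ and $(iii)$ are \cite[Theorem 11.3.2]{Ke}, where the function $F_j(t)$ is our $S_j+jt$; at a point with more than two nonregular directions, one uses the main theorem of \cite{Pu}. Assertion $(iv)$ is the decomposition theorem of Dwork and Robba \cite{DR}; see also \cite{PP}. Assertion $(v)$ is \cite[Theorem 12.4.1]{Ke}.

\subsection{Analytic continuation of the projectors}

We need a version of $(iv)$ which is uniform in $v$.

\begin{propo}\label{prop:cont}
Assume that $g=\rho_i(x_0)-\rho_{i+1}(x_0)>0$, and set $\delta=g/(24C_1)$. There is a set $Z'\supset Z$ of at most $C_2$ points of $\mathbb P^1(\Omega)$ such that $V$ has an analytic horizontal projector $\pi$ on
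$$
X=\{\,|w_a|>e^{-\delta}\textup{ for all }a\in Z'\,\}
$$
which induces $\pi_x$ at $x=x_{0,t}$ for all $t\in[0,\delta)$.
\end{propo}

\begin{proof}
\emph{Step 1: along every ray, the slopes of all the $S_j$ lie in $[-3C_1,3C_1]$.}

To bound the slopes of $S_j$ at $x$ from below, we may assume that $\rho_j(x)>0$. Otherwise, let $j_0$ be the number of nonzero values at $x$. Then $S_j\geq S_{j_0}$, with equality at $x$ and with $S_0=0$, so the slopes of $S_j$ are at least those of $S_{j_0}$.

Let $c\in Z$. The spectral radius is at most the operator norm, so $\rho_1(x_{c,t})\leq(\kappa-1)t+O(1)$ as $t\to\infty$. By convexity, the slopes of $S_j$ on this ray are at most $j(\kappa-1)$. Thus $\mu_j(x_0,D)\leq n\kappa$ for each of the $\nu$ nonregular directions. Now $(iii)$ gives
\begin{equation}\label{eq:flow0}
\sum_{D\text{ regular}}-\mu_j(x_0,D)\leq\nu n\kappa,
\end{equation}
and it shows that all slopes at $x_0$ are at least $-C_1$. By convexity, the slopes along the star lie in $[-C_1,C_1]$.

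At a point $x\neq x_0$ of the star there are two nonregular directions, and $(iii)$ gives
\begin{equation}\label{eq:flow1}
\sum_{D\text{ regular}}-\mu_j(x,D)\leq(\text{jump at $x$ of the slope of $S_j$ along the star})\leq2C_1 .
\end{equation}
Hence a ray leaves the star with slope at least $-3C_1$. From then on $S_j$ is convex, and it eventually vanishes by the $p$-adic Cauchy theorem. Its slopes therefore stay in $[-3C_1,0]$. This completes Step 1.

It follows that $\rho_i-\rho_{i+1}\geq g-12C_1\delta>0$ at all points of level at most $\delta$. In particular $\rho_i>0$ at these points.

\medskip
\emph{Step 2: construction of $X$.}

On the segments of level at most $\delta$ outside the star, oriented away from $x_0$, regard $-\mu_i$ as a flow. By $(ii)$ and $(iii)$, it is a nonnegative integer which does not increase along a ray. It is conserved at each point. Indeed, if the incoming flow is $f$, then $\mu_i=2i+f$ in the backward direction, so the outgoing flows add up to $f$ by $(iii)$. By \eqref{eq:flow0} and \eqref{eq:flow1}, the total flow leaving the star is at most $\nu n\kappa+2\nu C_1\leq3\nu C_1$.

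Let $\Gamma$ be the union of the star, cut at level $\delta$, and of the segments with nonzero flow. Then $\Gamma$ is a finite tree. Its ends have level $\delta$, and there are at most $\nu+3\nu C_1\leq C_2$ of them. Write them as $x_{a,\delta}$ with $a\in Z'\supset Z$. The corresponding set $X$ is the union of the points $x\in\Gamma$ of level less than $\delta$ and of the regular directions $D$ at these points with $\mu_i(x,D)=0$.

\medskip
\emph{Step 3: gluing.}

By $(v)$, each of these discs carries a horizontal projector. By $(iv)$, so does a connected neighbourhood in $X$ of each $x\in\Gamma\cap X$. By continuity of the radii of its kernel and image, after shrinking the neighbourhood, this projector induces $\pi_y$ at all points $y$ of $\Gamma$ in it. It also induces the spectral projector near such a point $y$ along any ray.

The intersection of two sets of this cover is connected. If it is not empty, it contains a point $y$ at which both projectors induce $\pi_y$. So the projectors agree on the intersection, and they glue to give $\pi$.
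\end{proof}

\begin{Lemma}\label{lem:approx}
Let $c_1,\dots,c_m$ be analytic functions on $X$, not all zero, and let $x=x_{0,t}$ with $0\leq t\leq\delta/3$. For all large $J$, there are polynomials $P_1,\dots,P_m,Q_J\in\Omega[z]$ such that
$$
\deg P_\alpha\leq C_2J,\quad\max_\alpha|P_\alpha|_{x_0}=1,\quad|Q_J|_x=O(1),\quad|P_\alpha-Q_Jc_\alpha|_x=O(e^{-J\delta/3}).
$$
\end{Lemma}

\begin{proof}
Restrict to the affinoid where $|w_a|\geq e^{-2\delta/3}$ for all $a\in Z'$, and keep one centre $a$ for each removed disc. The Mittag-Leffler decomposition \cite[Section 2.2]{FP} reads
$$
c_\alpha=c_{\alpha,0}+\sum_a\sum_{j\geq1}c_{\alpha,a,j}\,w_a^{-j},\qquad|c_{\alpha,a,j}|=O(e^{-2j\delta/3}).
$$
Let $c_\alpha^{(J)}$ be its truncation at $j\leq J$. We have $|w_a|_x\geq e^{-t}$ and $|w_a|_{x_0}=1$, so $c_\alpha-c_\alpha^{(J)}$ is $O(e^{-J\delta/3})$ at both $x$ and $x_0$. Set
$$
Q=\prod_{|a|\leq1}(z-a)\prod_{|a|>1}(1-z/a),
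$$
so that $|Q|_x\leq|Q|_{x_0}=1$. Choose $\gamma\in\Omega$ with $|\gamma|\max_\alpha|c_\alpha|_{x_0}=1$. Then $Q_J=\gamma Q^J$ and $P_\alpha=Q_Jc_\alpha^{(J)}$ have the required properties.
\end{proof}

\subsection{Almost stable subspaces}

We shall apply the projectors to truncated series, which span only approximately horizontal lines. In this subsection, $x=x_{0,t}$ and $E=E_x$.

\begin{Lemma}\label{lem:solv}
If $W\neq0$ is a differential module over $E$ with $\rho(W)=0$, then its connection $\nabla$ is not bijective.
\end{Lemma}

\begin{proof}
Suppose that it is. By the open mapping theorem, $\theta=z\nabla$ has a bounded inverse, of norm $1/c$ say. The same holds for $\theta-j=z^j\theta z^{-j}$, for all $j\in\mathbb Z$. The commutative Banach algebra generated by $\theta$ and these inverses has a bounded multiplicative seminorm $|\cdot|_*$ \cite[Theorem 1.2.1]{Be}. It satisfies $|\theta-j|_*\geq c$ for all $j$.

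Choose $s$ with $p^{-s}\leq c$. In a block of $p^s$ consecutive integers, let $j_0$ minimize $|\theta-j|_*$. Then $|\theta-j|_*\geq|j-j_0|$ throughout the block. So the product of the $|\theta-j|_*$ over the block is at least $|p^s!|=\omega^{p^s-1}$. If $p^s$ divides $l$, we obtain
$$
\|z^l\nabla^l\|=\|\theta(\theta-1)\cdots(\theta-l+1)\|\geq\omega^{l(1-p^{-s})}.
$$
But $\rho(W)=0$ means that $\|z^l\nabla^l\|^{1/l}$ tends to $\omega$, a contradiction.
\end{proof}

\begin{propo}\label{prop:stable}
Assume that $\rho_i(x)>\rho_{i+1}(x)$. There is a constant $C$ with the following property. If $\Theta$ is an $E$-linear endomorphism of $V\otimes E$ and $I$ is an $E$-subspace stable under $\nabla+\Theta$, then
$$
\dist(\pi_xw,I)\leq C\,|\Theta|\,|w|\qquad(w\in I).
$$
\end{propo}

\begin{proof}
It suffices to treat small $|\Theta|$. Let $W_1$ and $W_2$ be the kernel and image of $\pi_x$, and set $\mathfrak m=\Hom(W_1,W_2)\oplus\Hom(W_2,W_1)$. By Proposition \ref{prop:known}$(i)$, there are no nonzero horizontal maps between $W_1$ and $W_2$, and all extensions of one by the other split. So the connection of $\mathfrak m$ is bijective, and its inverse is bounded.

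We look for $U\in\mathfrak m$ and a block diagonal $\Theta_1$ with $(\nabla+\Theta)(1+U)=(1+U)(\nabla+\Theta_1)$. Separating diagonal and off-diagonal blocks, this amounts to
$$
\Theta_1=(\Theta+\Theta U)_{\rm diag},\qquad\nabla(U)=U\Theta_1-(\Theta+\Theta U)_{\rm off}.
$$
For small $|\Theta|$, the contraction principle gives a solution with $|U|,|\Theta_1|=O(|\Theta|)$. The connection induced on $\mathfrak m$ by $\nabla+\Theta_1$ is then still bijective.

For this new connection, $W_1$ and $W_2$ have no common Jordan--H\"older factor. Otherwise $\mathfrak m$ would have a trivial factor, hence a nonzero direct summand with $\rho=0$, which contradicts Lemma \ref{lem:solv}. Consequently every subspace stable under $\nabla+\Theta_1$ is stable under $\pi_x$. Thus $I$ is stable under $(1+U)\pi_x(1+U)^{-1}=\pi_x+O(|\Theta|)$.
\end{proof}

\section{Proof of Theorem \ref{th:line}}\label{sec:line}

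\subsection{The field $T_\eta$}\label{sec:T}

Write $\eta'=(A-u)\eta$ with $u\in K((z))$. For $U\in T_\eta$, define $\chi(U)\in\Qb((z))$ by $U\eta=\chi(U)\eta$. The entries of $\eta$ are linearly independent over $k$, so $\chi$ is an injective morphism of $k$-algebras. Hence $T_\eta$ is a finite field extension of $k$.

Differentiating $U\eta=\chi(U)\eta$ gives $(\nabla U)\eta=\chi(U)'\eta$. So $T_\eta$ is stable under $\nabla$, and so is its centralizer $N_\eta$. If the entries of $\eta$ are independent over the algebraic Laurent series, then $(U-\chi(U))\eta=0$ forces $U$ to be scalar.

We fix a basis $U_1,\dots,U_{r^2}$ of $M_r(K(z))$ whose first $s$ elements form a basis of $T_\eta$. Among the products $\eta_i\eta_j$ we choose a basis $\varphi_1,\dots,\varphi_m$ of their span over $K(z)$, so that $m\leq r^2$. We can write
\begin{equation}\label{eq:gamma}
\eta\wedge U_a\eta=\sum_{\alpha=1}^m\gamma_{a,\alpha}\varphi_\alpha,\qquad\gamma_{a,\alpha}\in\textstyle\bigwedge^2K(z)^r.
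\end{equation}
By the definition of $T_\eta$, the families $(\gamma_{a,\alpha})_\alpha$ vanish for $a\leq s$ and are linearly independent over $K(z)$ for $a>s$.

\subsection{A nonzero determinant}

Let $u_-\in K[1/z]$ be the polar part of $u$, and set $f=\exp\int_0^z(u-u_-)\in1+zK[[z]]$. Then $f\eta$ solves $Y'=(A-u_-)Y$. So the series $f^2\varphi_\alpha$ are linearly independent over $K(z)$ and satisfy a linear differential system. By Shidlovskii's lemma (see \cite[Chapter 3]{Sh} or \cite[Chapter VIII]{DGS}), there is a constant $c_0$ such that
$$
\operatorname{ord}_{z=0}\sum_\alpha P_\alpha\varphi_\alpha\leq md+c_0
$$
for all polynomials $P_\alpha$ of degree less than $d$ which are not all zero.

Let $d$ be large and even. We can then choose $md$ indices $l<2md$ such that the map
$$
(P_\alpha)_\alpha\longmapsto\Big(\text{coefficient of $z^l$ in }\sum_\alpha P_\alpha\varphi_\alpha\Big)_l
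$$
has a nonzero determinant $\Delta_d\in K$ in the monomial basis. We set $L=3md$ and $h_v=h_v(L)$. Expanding the determinant gives
\begin{equation}\label{eq:trivial}
\log|\Delta_d|_v\leq\begin{cases}2md\,h_v&\text{if $v$ is finite,}\\2md\,h_v+O(d\log d)&\text{if $v$ is archimedean.}\end{cases}
\end{equation}

\subsection{A $v$-adic quadratic relation}

Fix a good place $v$ with $\rho_v(N_\eta)>0$. We apply Section \ref{sec:padic} to $V=\End(M)$, so that $n=r^2$. Implied constants may now depend on $v$, but not on $d$.

The list $\rho_1(x_0),\dots,\rho_n(x_0)$ contains $\rho_v(N_\eta)$. It also contains $0$, because the identity matrix is horizontal. So there is an index $i$ with
$$
\rho_i(x_0)\leq\rho_v(N_\eta),\qquad\rho_i(x_0)-\rho_{i+1}(x_0)\geq\rho_v(N_\eta)/r^2.
$$
Proposition \ref{prop:cont} provides $X$, $\pi$ and
\begin{equation}\label{eq:delta}
\delta_v\geq\frac{\rho_v(N_\eta)}{24r^2C_1}.
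\end{equation}
We set $t=\delta_v/(18mC_2)$, $x=x_{0,t}$ and $E=E_x$.

Like any linear endomorphism of a matrix algebra, $\pi$ has a unique expression
$$
\pi(B)=\sum_aU_aBb_a .
$$
The entries of the matrices $b_a$ are analytic functions on $X$ divided by polynomials.

We claim that $b_a\neq0$ for some $a>s$. Otherwise, every $B\in N_\eta$ would satisfy
$$
\pi(B)=B\sum_{a\leq s}U_ab_a=B\,\pi(1)=B .
$$
This would give $\rho_v(N_\eta)\leq\rho_{i+1}(x_0)$, which is false. So we can choose $j,j'$ such that the entries $\beta_a=(b_a)_{j,j'}$ with $a>s$ are not all zero.

\begin{Lemma}\label{lem:quad}
There is a constant $C$ such that, for all $y\in E^r$,
$$
\Big|\sum_a\beta_a\,y\wedge U_ay\Big|_x\leq C\,|y\wedge(y'-Ay)|_x .
$$
\end{Lemma}

\begin{proof}
Assume $y\neq0$, and let $y_l$ be an entry of maximal norm. Subtract from $y'-Ay$ the multiple of $y$ which cancels its $l$-th entry. The resulting vector $w$ satisfies $|w|\leq|y\wedge(y'-Ay)|/|y|$. Let $\Theta$ be the matrix whose $l$-th column is $w/y_l$ and whose other columns vanish. Then
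$$
y'-Ay-\Theta y\in Ey,\qquad|\Theta|\leq|y\wedge(y'-Ay)|/|y|^2 .
$$
The space $I$ of matrices whose columns are multiples of $y$ is therefore stable under $B\mapsto\nabla B-\Theta B$.

Let $B\in I$ have $j$-th column $y$ and all other columns zero. The $j'$-th column of $\pi(B)$ is $\sum_a\beta_aU_ay$. By Proposition \ref{prop:stable}, its distance to $Ey$ is at most $C|\Theta||y|$. Taking the exterior product with $y$ proves the lemma.
\end{proof}

The families $(\gamma_{a,\alpha})_\alpha$ with $a>s$ remain linearly independent over any extension of $K(z)$. Hence the vectors $\sum_a\beta_a\gamma_{a,\alpha}$, for $1\leq\alpha\leq m$, are not all zero. We select a coordinate in which one of them is nonzero and multiply by a polynomial to clear denominators. This gives analytic functions $c_1,\dots,c_m$ on $X$, not all zero.

Let $\tilde\eta$ and $\tilde\varphi_\alpha$ be the truncations of $\eta$ and $\varphi_\alpha$ modulo $z^L$. Consider the vectors
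$$
\tilde\eta\wedge(\tilde\eta'-A\tilde\eta)\qquad\text{and}\qquad\tilde\eta\wedge U_a\tilde\eta-\sum_\alpha\gamma_{a,\alpha}\tilde\varphi_\alpha .
$$
Without truncation they vanish, by hypothesis and by \eqref{eq:gamma}. So, after multiplication by a fixed polynomial, their entries are polynomials divisible by $z^{L-1}$ with coefficients $O(e^{2h_v})$. Their norms at $x$ are therefore $O(e^{2h_v-tL})$. Lemma \ref{lem:quad} with $y=\tilde\eta$ gives
\begin{equation}\label{eq:relation}
\Big|\sum_\alpha c_\alpha\tilde\varphi_\alpha\Big|_x=O(e^{2h_v-tL}).
\end{equation}

\subsection{The $v$-adic size of the determinant}

Apply Lemma \ref{lem:approx} with $J=\lfloor d/(2C_2)\rfloor$. Then $\deg P_\alpha\leq d/2$ and $J\delta_v/3=tL+O(1)$. By \eqref{eq:relation}, the polynomial
$$
R=\sum_\alpha P_\alpha\tilde\varphi_\alpha=Q_J\sum_\alpha c_\alpha\tilde\varphi_\alpha+\sum_\alpha(P_\alpha-Q_Jc_\alpha)\tilde\varphi_\alpha
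$$
satisfies $|R|_x=O(e^{2h_v-3mdt})$. Hence, for $b\geq0$ and $l<2md$, the coefficient of $z^l$ in $z^b\sum_\alpha P_\alpha\varphi_\alpha$ is $O(e^{2h_v-mdt})$.

The vector $P=(P_\alpha)$ has integral coefficients and nonzero reduction. So the $d/2$ vectors $z^bP$ with $0\leq b<d/2$ have linearly independent reductions, and their degrees are less than $d$. We complete them with monomial vectors to a basis. The change of basis has determinant of absolute value $1$.

In this basis, $d/2$ columns of our matrix are $O(e^{2h_v-mdt})$, and the others are bounded by $e^{2h_v}$. Since $mt/2=\delta_v/(36C_2)$, we obtain
\begin{equation}\label{eq:gain}
\log|\Delta_d|_v\leq2md\,h_v-\frac{\delta_v}{36C_2}\,d^2+O(d).
\end{equation}

\subsection{Last step in the proof of Theorem \ref{th:line}}

Let $\Sigma$ be a finite set of good places with $\rho_v(N_\eta)>0$. We apply the product formula to $\Delta_d$, using \eqref{eq:gain} on $\Sigma$ and \eqref{eq:trivial} elsewhere. This gives
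$$
\frac{d^2}{36C_2}\sum_{v\in\Sigma}\lambda_v\delta_v\leq2md\sum_v\lambda_vh_v(3md)+O_\Sigma(d\log d).
$$
Letting $d\to\infty$, we get $\sum_{v\in\Sigma}\lambda_v\delta_v\leq216m^2C_2\,\sigma(\eta)$. By \eqref{eq:delta},
$$
\sum_{v\in\Sigma}\lambda_v\rho_v(N_\eta)\leq5184\,r^2m^2C_1C_2\,\sigma(\eta)\leq82944\,\nu^3\kappa^2r^{10}\,\sigma(\eta).
$$
The set $\Sigma$ is arbitrary, and only finitely many places are not good. This proves Theorem \ref{th:line}.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:trace}}

It suffices to show that $\rho_v(M)\leq\rho_v(\End M)$ when $v\nmid r$. Let $Y$ be the fundamental matrix at a generic point $\xi$ with $Y(\xi)=1$. Since $\tr A=0$, we have $\det Y=1$.

Let $\mathcal O$ be the Tate algebra of a closed disc with centre $\xi$ and radius less than $e^{-\rho_v(\End M)}$. Conjugation by $Y$ is an automorphism of $M_r(\mathcal O)$. It is inner, because $\mathcal O$ is a principal ideal domain. So $Y=fY_1$, where $f$ is a scalar series and $Y_1\in\mathrm{GL}_r(\mathcal O)$ satisfies $Y_1(\xi)=1$.

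The unit $\det Y_1$ satisfies $|\det Y_1-1|<1$. As $v\nmid r$, it follows that $f=(\det Y_1)^{-1/r}\in\mathcal O$. Thus $Y$ converges on the disc, as required.

For the Riccati equation, we take for $\eta$ a multiple of $(1,y)$ of finite size.\hfill$\square$

\section{Proof of Theorem \ref{th:disjoint}}\label{sec:disjoint}

\begin{propo}\label{prop:G}
If $\eta\in\mathcal S^r$ spans a horizontal line of a differential module over $k$, then $\eta$ is proportional to a vector of $G$-functions.
\end{propo}

\begin{proof}
After scaling, $\eta$ is a vector of power series of finite size. The row vectors $c\in k^r$ with $c\eta=0$ form a space stable under $c\mapsto c'+cA$. Passing to the submodule which they annihilate, we may assume that the entries of $\eta$ are linearly independent over $k$. By Theorem \ref{th:line}, $N_\eta$ is a $G$-module.

Let $I$ be the set of matrices in $N_\eta\otimes\Qb((z))$ whose columns are multiples of $\eta$. It is a differential submodule, and it is not zero. Indeed, let $U$ generate the field $T_\eta$ over $k$, and let $\xi$ be a nonzero row vector over $\Qb((z))$ with $\xi U=\chi(U)\xi$. Then $\eta\xi$ commutes with $U$, so it lies in $I$.

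By Theorem B, $I$ is regular singular with rational exponents. So it has a solution $z^aB$ with $a\in\mathbb Q$ and $0\neq B\in I$. This is also a solution of $N_\eta$. By Theorem B again, the entries of $B$ are $G$-functions divided by a power of $z$. A nonzero column of $B$ is proportional to $\eta$.
\end{proof}

To prove Theorem \ref{th:disjoint}, we must show that holonomic series $y_1,\dots,y_j$ which are linearly independent over $\mathcal G$ remain so over $\mathcal S$. Complete them to a basis $y=(y_1,\dots,y_n)$ of a finite-dimensional $k$-space stable under $d/dz$, and write $y'=By$. The space of relations
$$
\mathcal R=\{c\in\mathcal S^n:c\cdot y=0\}
$$
is stable under $c\mapsto c'+cB$.

If $\mathcal R\neq0$, its Pl\"ucker vector spans a horizontal line in an exterior power of this connection, which is defined over $k$. By Proposition \ref{prop:G}, the subspace $\mathcal R$ is defined over $\mathcal G$. So is its intersection with $\mathcal S^j\times\{0\}$. This intersection has no nonzero point over $\mathcal G$, so it is zero.

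Assertions (1) and (2) are formal consequences of linear disjointness.\hfill$\square$

\section{Proof of Theorem \ref{th:mirror}}\label{sec:mirror}

Set $\tau=\log z+G/F$, so that $\tau'=q'/q$. Let $\mathcal V\subset\Qb[[z]][\log z]$ be the space of solutions of $\mathcal L$. The derivation $\partial=\partial/\partial\log z$ acts on $\mathcal V$ as a single nilpotent Jordan block. So its stable subspaces are totally ordered by inclusion.

\subsection{Recovering $F'/F$ from the mirror map}

\begin{Lemma}\label{lem:Galois}
The series $F'/F$ belongs to the differential field $k\langle\tau'\rangle$ generated by $\tau'$.
\end{Lemma}

\begin{proof}
Let $s\geq1$ be maximal such that $F,\tau F,\dots,\tau^sF\in\mathcal V$. The space $\mathcal V_\tau=\{y\in\mathcal V:\tau y\in\mathcal V\}$ is stable under $\partial$, because $\partial(\tau y)=y+\tau\partial y$. It contains $F,\dots,\tau^{s-1}F$, but not $\tau^sF$. Comparing it with the stable subspace spanned by $F,\dots,\tau^sF$, we see that $\mathcal V_\tau$ is spanned by $F,\dots,\tau^{s-1}F$.

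Let $h$ be a differential automorphism of the Picard--Vessiot field $k\langle\mathcal V\rangle$ which fixes $k\langle\tau'\rangle$. Then $h\tau-\tau$ is constant, so $\tau^jh(F)\in\mathcal V$ for $0\leq j\leq s$. In particular $h(F)\in\mathcal V_\tau$, so $h(F)=P(\tau)F$ with $\deg P<s$.

If $\deg P\geq1$, taking $j=s+1-\deg P$ gives $\tau^{s+1}F\in\mathcal V$, which is false. So $P$ is constant, and $h$ fixes $F'/F$. The lemma follows from the Galois correspondence \cite[Chapter 1]{PS}.
\end{proof}

\subsection{Proof of Assertion (1)}

If $\mathcal L$ is a $G$-operator, then $F$ and $G$ are $G$-functions by Theorem B, so $\tau'\in\mathcal S$.

Conversely, assume that $\tau'\in\mathcal S$. Let $M$ be the module of the companion system of $\mathcal L$, with matrix $A$. By Lemma \ref{lem:Galois}, the vector $(F,F',\dots,F^{(n-1)})$ is proportional to a vector $\eta$ of finite size. Its entries are linearly independent over $k$, because $\mathcal L$ is irreducible.

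We check that $T_\eta=k$. The algebra $T_\eta\otimes_k\Qb((z))$ is a product of fields, and through $\chi$ one of these fields is $\Qb((z))$. The connection is a derivation of this algebra, so its idempotents are horizontal. But $M\otimes\Qb((z))$ is indecomposable, since $\partial$ has a single Jordan block. So there is only one factor, and $T_\eta=k$.

The vector $\eta$ also spans a horizontal line for $A-(\tr A)/n$. By Corollary \ref{cor:trace}, this matrix defines a $G$-module. Since the Wronskian is algebraic, $(\tr A)/n$ is the logarithmic derivative of a product $\prod_c(z-c)^{e_c}$ with rational exponents $e_c$. Twisting by this product does not change $\rho_v$ for almost all $v$. Hence $M$ is a $G$-module.

Finally, $q$ converges near $0$, because $0$ is a regular singular point. If its denominators grow at most exponentially, then $q$ has finite size and $q'/q\in\mathcal S$.\hfill$\square$

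\subsection{Proof of Assertion (2)}

By Assertion (1), we have $\sum_p\rho_p<\infty$, where $\rho_p=\rho_p(\mathcal L)$, and $F$ is a $G$-function.

The Laurent series whose coefficients lie in a finitely generated subring of $\Qb$ form a differential field. It contains $k$ and $q$, so it contains $F'/F$ by Lemma \ref{lem:Galois}. Thus $F'/F\in\mathbb Z_p[[z]]$ for almost all $p$. Fix such a prime. Then $F^{(j)}/F\in\mathbb Z_p[[z]]$ for all $j$.

The supremum of the absolute values of the coefficients extends to a multiplicative norm on the fraction field of $\mathbb Z_p[[z]]$, and this norm induces the Gauss norm on $\mathbb Q(z)$. We have
$$
\frac{F^{(l)}}{l!\,F}=\sum_{j=0}^{n-1}\Big(\frac{A_l}{l!}\Big)_{1,j+1}\frac{F^{(j)}}F,
$$
and the left-hand side has constant term $a_l$. Hence $|a_l|_p\leq|A_l/l!|_p$, and $F$ converges for $|z|_p<e^{-\rho_p}$. It has no zero in this disc, because $F'/F$ is analytic there. Since $F(0)=1$, the Newton polygon of $F$ gives $|a_l|_p\leq e^{l\rho_p}$ for all $l$.

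Given $\varepsilon>0$, choose a finite set $\mathcal P$ of primes which contains the excluded ones and satisfies $\sum_{p\notin\mathcal P}\rho_p\leq\varepsilon$. Since $F$ is a $G$-function and $a_0=1$, there is an integer $c\geq1$ such that $c^la_l\in\mathbb Z_p$ for all $l$ and all $p\in\mathcal P$. The least common denominator of $a_0,\dots,c^la_l$ is then at most $\prod_{p\notin\mathcal P}e^{l\rho_p}\leq e^{\varepsilon l}$. This proves Theorem \ref{th:mirror}.

If $\rho_p=0$ for almost all $p$, we may take $\varepsilon=0$. This proves Corollary \ref{cor:BD}.\hfill$\square$

\end{document}
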